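\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Parallel Algorithms for Uncrossable Families and\\ Survivable Network Design via Neighborhood Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering an {\em uncrossable} family of cuts by edges of minimum cost, the basic step of the primal-dual method for network design. Its sequential $2$-approximation algorithm dates from 1993, while constant factors in polylogarithmic parallel time were known only for special families. We give a deterministic $(3+\epsilon)$-approximation algorithm for every uncrossable family. It makes polylogarithmically many batches of calls to an oracle for minimal violated sets, and the rest of its work is in NC. As a consequence, survivable network design with arbitrary pairwise requirements of size at most $k$ can be approximated within $O(\log k)$ in parallel time $k\cdot\mathrm{polylog}\,n$. For every fixed $k$, this is a constant factor approximation in NC.
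\end{abstract}

\section{Introduction}
In the survivable network design problem, we are given a graph $G=(V,E)$ on $n$ vertices, a cost $c(e)\geq 0$ for each edge, and an integer requirement $r(s,t)\leq k$ for each pair of vertices. We seek a cheapest subgraph having $r(s,t)$ edge-disjoint paths between every pair $s,t$. No edge may be bought twice.

Two approaches to the problem are classical. Iterative rounding gives ratio $2$ by solving a long sequence of linear programs \cite{Jain}. The primal-dual method gives ratio $2H_k$, where $H_k=1+1/2+\cdots+1/k$, by solving $k$ instances of the following problem \cite{WGMV,GGPSTW}.

A family $\F$ of nonempty proper subsets of $V$ is {\em uncrossable} if, for all $A,B\in\F$,
\[
A\cap B,\ A\cup B\in\F \qquad\mbox{or}\qquad A-B,\ B-A\in\F .
\]
An edge {\em covers} a set if exactly one of its ends lies in the set. The task is to find a cheapest set of edges covering all members of $\F$. Williamson, Goemans, Mihail and Vazirani \cite{WGMV} gave a $2$-approximation algorithm, which sees $\F$ only through an oracle for its minimal uncovered members. The algorithm adds edges one at a time and then tries to delete them one at a time.

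We ask whether a constant factor can be achieved for all uncrossable families in polylogarithmic parallel time, and answer the question affirmatively. Our model is the PRAM with polynomially many processors. A {\em batch} consists of polynomially many oracle calls made simultaneously.

\medskip\noindent{\bf Neighborhood Covers.}
Our starting point is the work of Agarwal, Chakaravarthy, Choudhury, Roy and Sabharwal \cite{SNC} on set systems with {\em small neighborhood covers}. In such a system, all the sets through a suitable element can be replaced by constantly many of them, called its {\em petals}. They arrange the elements in a few {\em layers} and raise the dual one layer at a time. Their reverse delete selects independent elements, called {\em anchors}, and retains only their petals. The outcome need not be a minimal cover. It is, however, thin enough for complementary slackness, and it can be found in parallel.

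Their theorem does not apply to cuts directly. Join $s$ to $t$ by $p$ disjoint paths of two edges each, and take the $2^p$ cuts between $s$ and $t$ as elements. Each cut has $p$ edges, and each of these is the only edge that it shares with some other cut. So no fewer than $p$ petals will do.

The idea survives if a petal is allowed to be a {\em path}. We grow disjoint neighborhoods around minimal members of $\F$. We show that all the edges inside a neighborhood can be replaced by one path for each place at which the rest of the solution touches it.

\medskip\noindent{\bf Example Problems.}

{\em Steiner Forest:} The sets that separate at least one given pair of terminals form an uncrossable family.

{\em Tree Augmentation:} The subtrees below the edges of a rooted tree form an uncrossable family. If every edge of $G$ joins a vertex to one of its ancestors, this is the tree cover problem of \cite{SNC}.

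{\em Steiner Network Augmentation:} Given a partial solution to survivable network design, consider the cuts that fall short of their requirement by the largest amount. They form an uncrossable family. It may have exponentially many members, and these may cross and be cut by different numbers of edges.

\medskip\noindent{\bf Our Results.}
Both algorithms below are deterministic, and both ratios hold against the standard cut relaxation.
\begin{itemize}
\item A $(3+\epsilon)$-approximation algorithm for covering an arbitrary uncrossable family. It uses $O(\epsilon^{-1}\log^2(n/\epsilon))$ batches of oracle calls, with NC computations between them (Theorem \ref{thm:main}).
\item A $(3+\epsilon)H_k$-approximation algorithm for survivable network design, with parallel time $k/\epsilon$ times a polylogarithmic factor (Theorem \ref{thm:sndp}). For fixed $\epsilon$ and polylogarithmic $k$, it is in NC.
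\end{itemize}
We do not match the sequential constant $2$, and the time of the second algorithm is not polylogarithmic for large $k$.

\medskip\noindent{\bf Comparison to Prior Work.}
The closest work known to us is that of Coupette, Montaseri and Lenzen \cite{CML}. They obtain ratio $2+\epsilon$ in parallel for the constrained forest problems of Goemans and Williamson \cite{GW}, which include the case $k=1$. In those problems, the minimal uncovered sets are connected components of the edges bought so far. This fails once requirements reach $2$.

More is known when all vertices have the same requirement. Dory and Ghaffari \cite{DG} adapted the algorithm of \cite{SNC} to obtain distributed constant factor algorithms for tree augmentation and for $2$-edge-connected spanning subgraphs. For any uniform $k$, the reduction of Khuller and Vishkin \cite{KV} to arborescences gives ratio $2$. It leads to linear matroid intersection, which has randomized parallel algorithms \cite{NSV}, and to the fast sequential algorithms of \cite{CHN,Zhou}. The relaxation for this case can be solved approximately in near-linear work and polylogarithmic time \cite{KWY}. We claim no better ratio for these special cases.

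Those methods depend on the solution being spanning. For general requirements, the efficient implementation of the primal-dual method by Gabow, Goemans and Williamson \cite{GGW} is still sequential, and Chalermsook et al.\ \cite{CHN} single out fast algorithms as an open direction. We know of no earlier constant factor NC algorithm for general uncrossable families, or for general requirements in $\{0,1,2\}$.

\medskip\noindent{\bf Proof Techniques.}
The scheme of layers, anchors and petals comes from \cite{SNC}. We borrow two further tools. The first is the {\em halo} of a minimal member, which is closed under union and intersection and can be covered by a shortest path \cite{Frank,FL,Nutov}. The second is to raise the dual in geometrically growing steps, paying a little extra for merges \cite{LPS,CML}.

Three steps are new. We show that each minimal member can grow through almost half of its own distance to the end of its halo without meeting the others. Repeating this shortens many overlapping paths to single edges in $O(\log n)$ layers. Finally, the analysis in \cite{WGMV} needs a minimal cover, which we do not know how to find in parallel. We replace minimality by a degree count that is preserved when only petals are retained.

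\section{Preliminaries}
Throughout, $\F$ is uncrossable and $E$ covers $\F$. We write $\delta(S)$ for the set of edges covering $S$, and $x^+$ for $\max(x,0)$.

\medskip\noindent{\bf Clusters, Cores and Halos:}
The algorithm maintains a partition $\calP$ of $V$, whose parts are called {\em clusters}. Let $\F[\calP]$ consist of the members of $\F$ that are unions of clusters. This family is again uncrossable. Its inclusion-minimal members are its {\em cores}.

The {\em oracle} takes any partition $\calP$ and returns the cores of $\F[\calP]$. This is the oracle of \cite{WGMV}, except that a cluster need not be connected in $G$.

The {\em halo} $\calH(C)$ of a core $C$ consists of the members of $\F[\calP]$ that contain $C$ and no other core. The following facts are standard.

\begin{proposition}\label{prop:halo}
Let $C$ be a core, $A\in\F[\calP]$ and $B\in\calH(C)$.
\begin{enumerate}
\item[(i)] Either $C\subseteq A$ or $C\cap A=\emptyset$. In particular, cores are disjoint.
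\item[(ii)] If $C\subseteq A$, then $A\cap B\in\calH(C)$ and $A\cup B\in\F[\calP]$.
\item[(iii)] If $C\cap A=\emptyset$, then $B-A\in\calH(C)$ and $A-B\in\F[\calP]$.
\item[(iv)] $\calH(C)$ is closed under union and intersection.
\end{enumerate}
\end{proposition}
\begin{proof}
One of $C\cap A$ and $C-A$ is a member, and by minimality it equals $C$. This gives (i). In (ii), the set $B-A$ contains no core and hence is not a member. So the first alternative of uncrossability holds. In (iii), the same is true of $A\cap B$, so the second alternative holds. Part (iv) follows from (i) and (ii).
\end{proof}

By (i), fusing the clusters inside each core leaves $\F[\calP]$ unchanged. The algorithm always does so, and therefore {\em every core is a cluster}.

\medskip\noindent{\bf Routes:}
Fix a core $C$, and let $U_C$ be the largest set in $\calH(C)$. For a cluster $a\subseteq U_C$, let $\cl{a}$ be the smallest set in $\calH(C)$ containing $a$. We define a digraph $D_C$ whose nodes are the clusters. A cluster $a\subseteq U_C$ has two kinds of outgoing arcs:
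\begin{itemize}
\item a {\em free arc} to each other cluster in $\cl{a}$;
\item a {\em real arc} for each edge of $G$ that joins $a$ to another cluster.
\end{itemize}
Clusters outside $U_C$ have no outgoing arcs. A {\em route} of $C$ is a directed path in $D_C$ starting at $C$, and its {\em edges} are its real arcs. A route that ends outside $U_C$ is an {\em escape}.

Suppose that the edges have lengths in $[0,\infty]$, and give free arcs length zero. Let $d_C(a)$ be the length of a shortest route to $a$; for a vertex $v$, $d_C(v)$ refers to its cluster. Let $\tau_C$ be the length of a shortest escape. The {\em ball} $B_C(t)$ is the union of the clusters $a$ with $d_C(a)\leq t$.

\begin{proposition}\label{prop:route}
(i) If a route of $C$ ends outside a set $S\in\calH(C)$, one of its edges covers $S$.
(ii) An edge set covers $\calH(C)$ if and only if it contains the edges of an escape.
(iii) If $0\leq t<\tau_C$, then $B_C(t)\in\calH(C)$.
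(iv) Given the cores, all the digraphs $D_C$ can be built with one batch of oracle calls.
\end{proposition}
\begin{proof}
Let $S$ be a union of clusters with $C\subseteq S\subseteq U_C$. By Proposition \ref{prop:halo}(iv), $S\in\calH(C)$ if and only if no free arc leaves $S$. This gives (i), (iii) and the ``if'' part of (ii). If an edge set $K$ contains no escape, the clusters reachable from $C$ by free arcs and edges of $K$ form a set of $\calH(C)$ that $K$ does not cover.

For (iv), fuse $C$ with a cluster $a$ and call the oracle. If $a\subseteq U_C$, then $\cl{a}$ is one of the cores returned, because every surviving member inside it contains $C$, and hence $a$. Conversely, a returned core that contains $C$ and no other old core lies in $\calH(C)$ and contains $a$. So the call decides whether $a\subseteq U_C$, and finds $\cl{a}$ if so.
\end{proof}

\noindent{\bf Meeting Neighborhoods:}
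The halos of different cores may overlap heavily, and their free arcs differ. Even so, two routes that meet can always be combined.

\begin{lemma}\label{lem:meet}
Let $C\neq C'$ be cores and let $a$ be a cluster in $U_C\cap U_{C'}$. Then $\tau_C\leq d_C(a)+d_{C'}(a)$.
\end{lemma}
\begin{proof}
We may assume that the right side is finite. Let $P$ and $P'$ be shortest routes to $a$ from $C$ and $C'$. By Proposition \ref{prop:route}(ii), it suffices to show that their edges together cover $\calH(C)$.

Let $S\in\calH(C)$ be a set not covered by $P$. Then $a\subseteq S$. As $S$ is disjoint from $C'$, Proposition \ref{prop:halo}(iii) gives $U_{C'}-S\in\calH(C')$. This set misses $a$, so some edge of $P'$ covers it. Both ends of that edge lie in $U_{C'}$. Hence it covers $S$.
\end{proof}

\section{Sequential Algorithm}
We recall the algorithm of \cite{WGMV}, since ours follows its outline. The relaxation and its dual are
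\[
\begin{array}{ll}
\min\ \sum_{e} c(e)x(e) & \qquad\max\ \sum_{S\in\F} y(S)\\[3pt]
\sum_{e\in\delta(S)}x(e)\geq 1\quad(\forall S\in\F) & \qquad\sum_{S:\,e\in\delta(S)}y(S)\leq c(e)\quad(\forall e\in E)
\end{array}
\]
with $x,y\geq 0$. Let $\LP$ be their common value. The {\em residual cost} of an edge is
\[
\hat c(e)=c(e)-\sum_{S:\,e\in\delta(S)}y(S).
\]

The forward phase raises $y$ uniformly on the current cores. Whenever the residual cost of an edge reaches zero, it buys the edge and recomputes the cores. The reverse delete phase scans the bought edges backwards and discards each one that is not needed. As a result, the cores of any given moment are covered at most twice on average, which gives ratio $2$. Each phase can take $\Omega(n)$ dependent steps.

\section{Parallel Algorithm for Uncrossable Families}
In this section, we prove the following theorem. The algorithm is summarized in Figure \ref{fig:alg}.

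\begin{theorem}\label{thm:main}
For $0<\epsilon\leq 1$, a cover of $\F$ of cost at most $(3+\epsilon)\LP$ can be found deterministically in $O(\epsilon^{-1}\log^2(n/\epsilon))$ stages. Each stage consists of one batch of oracle calls and an NC computation.
\end{theorem}

Put $\eta=1/\lceil 14/\epsilon\rceil$. We assume $\F\neq\emptyset$. Let $\beta$ be the least value such that the edges of cost at most $\beta$ cover $\F$. One batch finds it: for each candidate, call the oracle on the connected components of those edges. If $\beta=0$, we output the edges of cost zero. Otherwise, some member is covered only by edges of cost at least $\beta$, so $\LP\geq\beta$.

\subsection{Forward Phase}
We start with $y=0$ and with the partition into singletons, in which we fuse each core. The partition is then coarsened by a sequence of {\em layers} of two kinds. We write $\nu$ for the current number of cores.

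\medskip\noindent{\bf Growth Layers:}
A growth layer is specified by edge lengths, a set of cores called {\em anchors}, and a radius $t_C<\tau_C$ for each anchor $C$. The balls $B_C(t_C)$ must be pairwise disjoint. For each anchor, we record a shortest path tree of $D_C$ that is rooted at $C$ and spans the clusters of its ball. We then fuse each ball into one cluster.

Each ball is a member of $\F$ and avoids all other cores. Every surviving member contains an old core, and hence the new cluster around that core. So the new cores are exactly the balls and the cores that were not anchors, and $\nu$ does not change. We keep the name $C$ for the core that grows from $C$. Observe that {\em its new halo is a subfamily of its old halo}.

\medskip\noindent{\bf Join Layers:}
A join layer is specified by a set $\calA$ of cores and, for each $C\in\calA$, one edge $e_C$ that covers all of $\calH(C)$. In particular, $e_C$ has exactly one end in $C$. We view these edges as a graph on the clusters and record a spanning forest $K$ of it. We fuse the clusters along $K$, call the oracle, and fuse each new core.

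\begin{lemma}\label{lem:join}
After a join layer, every new core that contains a core of $\calA$ contains at least two old cores. Hence $\nu$ drops by at least $|\calA|/2$.
\end{lemma}
\begin{proof}
A new core whose only old core is $C\in\calA$ would lie in $\calH(C)$. It would then be covered by $e_C$, although both ends of $e_C$ are now in one cluster. This proves the first claim. At most $\nu-|\calA|$ new cores contain an old core outside $\calA$. Each of the others contains at least two cores of $\calA$.
\end{proof}

\noindent{\bf Rounds:}
The layers are grouped into rounds, governed by a step size $\Delta$ that is initially $\eta\beta/n$. At the start of a round, we take the residual costs as lengths and compute
\[
\calA=\{C:\ \tau_C\leq 2\Delta\}.
\]
If $|\calA|\leq\eta\nu$, the round is a {\em paying round}. Otherwise, it is a {\em merging round}. The forward phase ends when $\nu=0$.

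A paying round consists of one growth layer, with the residual costs as lengths. The anchors are the cores outside $\calA$, and all radii equal $\Delta$. The balls are disjoint by Lemma \ref{lem:meet}. For each anchor $C$ and each set $S$, we raise $y(S)$ by the measure of $\{t\in[0,\Delta]: B_C(t)=S\}$. By Proposition \ref{prop:route}(iii), only members of $\F$ are raised, and at most $n$ for each anchor. Finally, we multiply $\Delta$ by $1+\eta$.

Call the resulting decrease in $\hat c(e)$ the {\em load} of the round on $e$. Put $\pi(v)=\Delta-d_C(v)$ for $v$ in the ball of an anchor $C$, and $\pi(v)=0$ for $v$ in no ball. The load on an edge $uv$ is $|\pi(u)-\pi(v)|$ if both ends lie in the same ball, and $\pi(u)+\pi(v)$ otherwise.

\begin{lemma}\label{lem:pay}
A paying round keeps $y$ feasible and raises its value by at least $(1-\eta)\nu\Delta$. The edges of the recorded trees have residual cost zero after the round.
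\end{lemma}
\begin{proof}
There are at least $(1-\eta)\nu$ anchors, and each contributes $\Delta$. For feasibility, consider an edge $e=uv$ with $u$ in the ball of an anchor $C$. All residual costs below are taken before the round.

If $v$ lies in the same ball, the load is $|d_C(u)-d_C(v)|\leq\hat c(e)$, with equality for a tree edge. If $v$ lies in no ball, then $d_C(u)+\hat c(e)>\Delta$, so the load $\pi(u)$ is less than $\hat c(e)$.

Suppose that $v$ lies in the ball of another anchor $C'$. We claim that
\[
d_C(u)+\hat c(e)+d_{C'}(v)\ \geq\ \tau_C\ >\ 2\Delta .
\]
If $v\notin U_C$, this holds because $e$ extends a route to $u$ into an escape. If $v\in U_C$, it follows from Lemma \ref{lem:meet}. Thus $\hat c(e)>\pi(u)+\pi(v)$.
\end{proof}

A merging round leaves $y$ and $\Delta$ unchanged. For each $C\in\calA$, it takes a shortest escape. Let $R$ be the set of all edges of these escapes, so that
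\begin{equation}\label{eq:R}
\hat c(R)\leq 2\Delta|\calA| .
\end{equation}
We cannot simply buy $R$. Many escapes may run through the same clusters, which would then be covered too often. The next lemma untangles them. Its proof is given in Section \ref{sec:short}.

\begin{lemma}\label{lem:short}
There is a sequence of $O(\log n)$ growth layers, recording only edges of $R$, after which the halo of each $C\in\calA$ is covered by a single edge $e_C\in R$. Each layer can be found from the digraphs $D_C$ in NC.
\end{lemma}

The merging round performs these growth layers, followed by the join layer given by the edges $e_C$.

\subsection{Reverse Delete Phase}
We begin with $F=\emptyset$ and visit the layers from last to first.

At a join layer, we add its forest $K$ to $F$. At a growth layer, we consider every end $v$ of an edge of $F$ that lies in the ball of an anchor $C$. The {\em petal} of $v$ is the route from $C$ to the cluster of $v$ in the recorded tree. We add the edges of all these petals to $F$, and discard the remaining edges of the trees. After the first layer has been visited, we output $F$.

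To track how often the cores are covered, let $\deg_F(a)$ be the number of edges of $F$ covering the cluster $a$. Define
\[
\Phi_\calP(F)=\sum_{a\ \mathrm{a\ core}}\deg_F(a)\ +\sum_{a\ \mathrm{any\ other\ cluster}}(\deg_F(a)-2)^+ .
\]
The second sum is needed because a cluster that is not a core now may contain the cores of earlier layers. The following lemma is proved in Section \ref{sec:rev}.

\begin{lemma}\label{lem:rev}
Suppose that a layer turns $\calP$ into $\calP'$, and that these partitions have $\nu$ and $\nu'$ cores. Let $F$ be a cover of $\F[\calP']$ in which every edge joins distinct clusters of $\calP'$. Let $F^*$ be the set obtained from $F$ by visiting the layer. Then $F^*$ covers $\F[\calP]$, every edge of $F^*$ joins distinct clusters of $\calP$, and
\[
\Phi_\calP(F^*)\leq\Phi_{\calP'}(F)+3(\nu-\nu').
\]
\end{lemma}

The last partition has no cores, and there $F=\emptyset$. By induction, the output covers $\F$. Moreover, at every partition $\calP$ with $\nu$ cores, the edges retained from later layers form a set $F$ with
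\begin{equation}\label{eq:phi}
\Phi_\calP(F)\leq 3\nu .
\end{equation}

\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}\small
\begin{tabbing}
xx\=xx\=xx\=xx\=xx\=\kill
\textbf{Begin}\\
\> // Forward phase\\
\> Set $y=0$ and $\Delta=\eta\beta/n$. Start from singletons and fuse each core.\\
\> While the number $\nu$ of cores is positive\\
\> \> Let $\calA$ be the set of cores having an escape of residual cost at most $2\Delta$.\\
\> \> If $|\calA|\leq\eta\nu$\\
\> \> \> Grow each core outside $\calA$ to radius $\Delta$, raising $y$ on its balls.\\
\> \> \> Multiply $\Delta$ by $1+\eta$.\\
\> \> Else\\
\> \> \> Shorten the escapes of the cores in $\calA$ to single edges (Lemma \ref{lem:short}).\\
\> \> \> Fuse along a spanning forest of these edges, and fuse each new core.\\
\> // Reverse delete phase\\
\> Set $F=\emptyset$. For each layer, from last to first\\
\> \> If it is a join layer, add its forest to $F$.\\
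\> \> If it is a growth layer, add the petal of each end of $F$ that lies in a ball.\\
\> Output $F$.\\
\textbf{End}
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Parallel algorithm for uncrossable families}
\label{fig:alg}
\end{figure}

\subsection{Approximation Ratio and Running Time}
Number the paying rounds $1,\ldots,p$. Let $\Delta_j=(1+\eta)^{j-1}\eta\beta/n$, which is the step size of the $j$th one, and let $\nu_j$ be its number of cores. Let $\nu_0$ be the initial number of cores, and put $\nu_{p+1}=0$. By Lemma \ref{lem:pay} and weak duality,
\[
W:=\sum_{j=1}^p\nu_j\Delta_j\ \leq\ \frac{\LP}{1-\eta}.
\]
The cost of an output edge is the sum of its loads and its final residual cost. We bound the two parts separately.

{\em Loads.} Fix the $j$th paying round. Output edges from earlier layers lie inside clusters and receive no load. Let $F$ be the set of output edges from later layers. No edge of $F$ has both ends in one ball. An end $v$ in the ball of $C$ therefore accounts for a load of $\Delta_j-d_C(v)$ on its own edge. The load on the edges of its petal totals $d_C(v)$. So each such end accounts for at most $\Delta_j$ altogether.

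The balls are cores of the partition produced by the round, and so (\ref{eq:phi}) shows that there are at most $3\nu_j$ such ends. Over all paying rounds, the load on the output is at most $3W$.

{\em Residual costs.} Edges retained from paying rounds have residual cost zero. Edges retained from a merging round belong to its set $R$. By (\ref{eq:R}) and Lemma \ref{lem:join}, they have residual cost at most $4\Delta$ times the drop in $\nu$ during that round. The merging rounds with step size $\Delta_j$ reduce the number of cores from $\nu_{j-1}$ to $\nu_j$. Hence the residual cost of the output is at most
\[
4\sum_{j=1}^{p+1}\Delta_j(\nu_{j-1}-\nu_j)
=4\Delta_1\nu_0+4\sum_{j=1}^p\nu_j(\Delta_{j+1}-\Delta_j)
\leq 4\eta\beta+4\eta W .
\]
Adding the two parts, and using $\eta\leq 1/14$, the output costs at most
\[
\Big(\frac{3+4\eta}{1-\eta}+4\eta\Big)\LP\ \leq\ (3+12\eta)\LP\ \leq\ (3+\epsilon)\LP .
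\]

{\em Running time.} The edges of cost at most $\beta$ cover every halo, so $\tau_C\leq n\beta$ at the start of every round. Once $2\Delta\geq n\beta$, all cores belong to $\calA$ and no further paying round occurs. Hence $p=O(\eta^{-1}\log(n/\eta))$. Each merging round multiplies $\nu$ by at most $1-\eta/2$. So there are $O(\eta^{-1}\log n)$ merging rounds, with $O(\log n)$ layers each.

A layer needs $O(1)$ batches of oracle calls, by Proposition \ref{prop:route}(iv). The remaining operations are shortest paths, spanning forests, maximal independent sets \cite{Luby} and, in the reverse phase, ancestors in trees. All are in NC. To obtain shortest path trees in the presence of arcs of length zero, we break ties by the number of arcs. Every number used is an integer combination of the costs and the step sizes, with polynomially many bits.

This proves Theorem \ref{thm:main}, apart from the two deferred lemmas.

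\subsection{Proof of Lemma \ref{lem:short}}\label{sec:short}
Give length $1$ to the edges of $R$ and length $\infty$ to all other edges. For $C\in\calA$, let $h_C$ be the value of $\tau_C$ under these lengths, recomputed after each layer. By Proposition \ref{prop:route}(ii), $h_C$ is the least number of edges of $R$ that cover $\calH(C)$. Initially $1\leq h_C<n$. Growth layers only remove sets from a halo, so $h_C$ never increases.

\begin{proposition}\label{prop:short}
If $C$ grows to an integer radius $t<h_C$, then $h_C$ drops by at least $t$.
\end{proposition}
\begin{proof}
Take a shortest escape before the layer. Every set of the new halo belongs to the old halo, so the escape leaves it along a real arc. The set contains $B_C(t)$, and the first $t$ real arcs end inside $B_C(t)$. So the last $h_C-t$ edges of the escape cover the new halo.
\end{proof}

While some $h_C$ exceeds $2$, we perform a growth layer in which every $C\in\calA$ is an anchor, with radius $t_C=\lceil h_C/2\rceil-1<h_C/2$. The balls are disjoint. Indeed, if the balls of $C$ and $C'$ met, with $h_C\geq h_{C'}$, then Lemma \ref{lem:meet} would give
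\[
h_C\leq t_C+t_{C'}<h_C .
\]
By Proposition \ref{prop:short}, the new value of $h_C$ is at most $\lfloor h_C/2\rfloor+1$. Thus $(h_C-2)^+$ is at least halved. After $O(\log n)$ layers, every $h_C$ is at most $2$.

One more layer is needed. Form a graph on the cores $C\in\calA$ with $h_C=2$, in which two cores are adjacent if their balls of radius $1$ intersect. Take a maximal independent set of this graph as the anchors, and grow them to radius $1$. Each anchor now has $h_C=1$, by Proposition \ref{prop:short}.

Consider a core $C$ of this graph that is not an anchor. By maximality, it had a route with at most one edge to a cluster in the ball of an anchor. That ball is now another core, so every set in the new halo of $C$ avoids it. By Proposition \ref{prop:route}(i), applied before the layer, the single edge of the route covers all these sets. Hence $h_C=1$ for every $C\in\calA$. \hfill$\Box$

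\subsection{Proof of Lemma \ref{lem:rev}}\label{sec:rev}
The edges added are real arcs or edges of $K$, so they join distinct clusters of $\calP$. We prove the other two claims separately for the two kinds of layer. We use the inequality $\sum_i(x_i-2)^+\leq(\sum_i x_i-2)^+$, which holds for all $x_i\geq 0$.

\medskip\noindent{\em Growth layer, coverage.}
Suppose that $F^*$ fails to cover some $S\in\F[\calP]$. Choose such an $S$ that splits as few balls as possible. It splits at least one, as otherwise it would be a member of $\F[\calP']$ not covered by $F$. Let $B$ be a ball that it splits, with anchor $C$. Put
\[
(Z,S')=\begin{cases}(B\cap S,\ S\cup B)&\mbox{if }C\subseteq S,\\ (B-S,\ S-B)&\mbox{if }C\cap S=\emptyset.\end{cases}
\]
By Proposition \ref{prop:halo}, $Z\in\calH(C)$ and $S'\in\F[\calP]$.

The edges of the petals of $C$ lie inside $B$ and do not cover $S$, so they do not cover $Z$. By Proposition \ref{prop:route}(i), these petals stay within $Z$. Every end of an edge of $F$ in $B$ lies on its own petal, and the petals of other anchors avoid $B$. Hence $B-Z$ contains no end of any edge of $F^*$.

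The sets $S$ and $S'$ differ exactly in $B-Z$. So $F^*$ does not cover $S'$ either. But $S'$ splits fewer balls than $S$, a contradiction.

\medskip\noindent{\em Growth layer, degree count.}
Here $\nu=\nu'$, and clusters outside the balls contribute equally to $\Phi_\calP(F^*)$ and $\Phi_{\calP'}(F)$. A ball $B$ with anchor $C$ contributes $d=\deg_F(B)$ to the latter. We show that its old clusters contribute at most $d$ to the former.

Let $T$ be the set of edges of the petals of $C$. For $g\in T$, let $Z_g$ consist of the clusters on these petals whose tree path has $g$ as its last real arc. No free arc leaves $C$. So every cluster on a petal, other than $C$, lies in exactly one group $Z_g$. The remaining clusters of $B$ have degree zero.

Let $b_g$ count the ends of edges of $F$ in $Z_g$, together with the edges of $T$ whose tail is in $Z_g$. Define $b_0$ in the same way for $C$. Then
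\[
b_0+\sum_{g\in T}b_g=d+|T| .
\]
A petal through $g$ either stops in $Z_g$ or leaves it by a real arc, so $b_g\geq 1$. The clusters of $Z_g$ are not cores, and their degrees in $F^*$ total $b_g+1$. They therefore contribute at most $b_g-1$. The core $C$ contributes $b_0$. The sum is at most $b_0+\sum_g(b_g-1)=d$.

\medskip\noindent{\em Join layer, coverage.}
A member of $\F[\calP]$ not covered by $K$ splits no component of $K$. By Proposition \ref{prop:halo}(i), it splits no new core either. It thus belongs to $\F[\calP']$, and $F$ covers it.

\medskip\noindent{\em Join layer, degree count.}
Consider a tree of $K$ with at least one edge, and suppose that it contains $s$ old cores. Its edges are edges $e_C$ of distinct cores in the tree, so it has at most $s$ edges. Hence it has at most one node that is not a core.

If it has no such node, its degrees total $2s-2$. Otherwise its degrees total $2s$, and that node has some degree $i\geq 1$ in $K$. If the node has degree $x$ in $F$, it contributes
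\[
(x+i-2)^+\leq x+i-1
\]
to $\Phi_\calP(F^*)$. In both cases, the clusters of the tree contribute at most their total degree in $F$, plus $2s-1$.

Now let $Y$ be a cluster of $\calP'$ that contains $q$ old cores, and put $d=\deg_F(Y)$. Let $\varphi$ be the contribution of the old clusters inside $Y$ to $\Phi_\calP(F^*)$. If $q\geq 1$, the preceding paragraph gives $\varphi\leq d+2q-1$. There are four cases.
\begin{itemize}
\item $q=0$. Then $Y$ is not a core and contains no edge of $K$. So $\varphi\leq(d-2)^+$.
\item $q\geq 1$ and $Y$ is not a core. Then $\varphi\leq(d-2)^++2q+1\leq(d-2)^++3q$.
\item $q=1$ and $Y$ is a core. By Lemma \ref{lem:join}, $Y$ contains no core of $\calA$, and hence no edge of $K$. So $\varphi\leq d$.
\item $q\geq 2$ and $Y$ is a core. Then $\varphi\leq d+2q-1\leq d+3(q-1)$.
\end{itemize}
Thus $\varphi$ exceeds the contribution of $Y$ to $\Phi_{\calP'}(F)$ by at most $3(q-1)$ if $Y$ is a core, and by at most $3q$ otherwise. These amounts sum to $3(\nu-\nu')$. \hfill$\Box$

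\section{Parallel Algorithm for Survivable Network Design}
Let $f(S)$ be the largest requirement of a pair separated by $S$, or $0$ if there is no such pair. The standard relaxation is
\[
\min\Big\{\sum_e c(e)x(e)\ :\ \sum_{e\in\delta(S)}x(e)\geq f(S)\ \ (\forall S\subseteq V),\quad 0\leq x\leq 1\Big\}.
\]
We assume that it is feasible and denote its value by $\LP^*$.

\begin{theorem}\label{thm:sndp}
Let $0<\epsilon\leq 1$, and let $N$ be the size of the input. A feasible network of cost at most $(3+\epsilon)H_k\cdot\LP^*$ can be found deterministically in time $(k/\epsilon)\cdot\mathrm{polylog}(N/\epsilon)$ with $\mathrm{poly}(N/\epsilon)$ processors.
\end{theorem}
\begin{proof}
We use the order of augmentation of Goemans et al.\ \cite{GGPSTW}. Start with $J=\emptyset$ and run phases $i=k,k-1,\ldots,1$. Before phase $i$, we hold an integral $s$--$t$ flow of value $r(s,t)-i$ in the unit capacity graph $(V,J)$, for every ordered pair with $r(s,t)\geq i$. Initially these flows are zero.

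Put $g(S)=f(S)-|\delta(S)\cap J|$. The flows show that $g(S)\leq i$ for all $S$. Let
\[
\F_i=\{S:\ g(S)=i\}.
\]
It is well known \cite{GGPSTW,Jain} that, for all $A,B\subseteq V$,
\[
g(A)+g(B)\leq\max\{\,g(A\cap B)+g(A\cup B),\ g(A-B)+g(B-A)\,\}.
\]
Since $g\leq i$ and $g(\emptyset)=g(V)=0$, the family $\F_i$ is uncrossable. We cover it with edges of $E-J$ by Theorem \ref{thm:main}, and add the cover to $J$.

We next implement the oracle. A set $S$ belongs to $\F_i$ if and only if, for some pair with $r(s,t)\geq i$, it contains $s$, misses $t$, and is left by no arc of the residual digraph of the flow of that pair. Given a partition $\calP$, we contract its clusters in each of these digraphs and compute the set reachable from $s$. If this set misses $t$, it is the smallest member of $\F_i[\calP]$ that arises from the pair. Otherwise no member arises from the pair. The cores are the minimal sets among those found. So an oracle call reduces to transitive closure, which is in NC.

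After the phase, $g\leq i-1$. Each stored flow therefore has an augmenting path, and we augment all of them in parallel, each by one unit. Pairs with requirement $i-1$ receive the zero flow. This restores the invariant. After the last phase, $g\leq 0$, and $J$ is feasible by Menger's theorem.

For the cost, let $x$ be an optimal solution of the relaxation, and consider $J$ at the start of phase $i$. As $x\leq 1$, every $S\in\F_i$ satisfies
\[
\sum_{e\in\delta(S)-J}x(e)\ \geq\ f(S)-|\delta(S)\cap J|\ =\ i .
\]
So $x/i$, restricted to $E-J$, is a fractional cover of $\F_i$. Phase $i$ thus costs at most $(3+\epsilon)\LP^*/i$. Summing over $i$ completes the proof.
\end{proof}

\noindent{\it Remark:}
Suppose that we are given, at no cost, a network in which each pair falls short of its requirement by at most $k'$. The same proof then needs only $k'$ phases and gives ratio $(3+\epsilon)H_{k'}$, however large the requirements are. The initial flows have unit capacities and can be found in RNC \cite{KUW}. In particular, raising the connectivity of any chosen pairs by one admits a $(3+\epsilon)$-approximation in RNC.

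\section{Conclusions and Open Problems}
We showed that every uncrossable family can be covered within a factor of $3+\epsilon$ using polylogarithmically many batches of oracle calls. This places a constant factor approximation for survivable network design with bounded requirements in NC. Three questions remain.

(i) Can the ratio be lowered to $2+\epsilon$? A related question is whether an inclusion-minimal cover of an uncrossable family can be found in NC.

(ii) Can the factor $k$ be removed from the running time of Theorem \ref{thm:sndp}? This would require raising connectivity by many units in one phase.

(iii) Is there a parallel algorithm for survivable network design whose ratio, like that of iterative rounding, does not depend on $k$?

\end{document}
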